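\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\mE{\mathbb E}\def\mR{\mathbb R}\def\mT{\mathbb T}\def\mZ{\mathbb Z}
\def\cQ{\mathcal Q}\def\cH{\mathcal H}
\def\dif{\mathrm d}\def\1{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[Euler's scheme with measurable local interactions]{Euler's scheme with measurable local interactions: hydrodynamic limit and propagation of chaos beyond shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Euler's scheme for $N$ particles in dimension $d\geq2$ when the time step and the interaction range are both of order $N^{-1/d}$, so that a typical particle has only $O(1)$ neighbours. The noise has stable-like tails. The drift and noise coefficients are arbitrary measurable functions of the nearby particles, subject to a smallness condition on the influence of one particle. We prove that the empirical measure converges, at an algebraic rate and for all times, to the entropy solution of a scalar conservation law with a homogenized flux. We also prove strong propagation of chaos: each particle follows the Lagrangian flow of this solution, also after shocks have formed. No invariant measure of the dynamics needs to be known, and no symmetry or monotonicity of the coefficients is assumed.
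\end{abstract}

\maketitle

\section{Introduction}

\subsection{A monotone coupling for Euler's scheme}
Fix $d\geq2$ and $R\geq1$. A \emph{configuration} $\eta$ is a finite sum of Dirac masses, and sums over $x\in\eta$ count multiplicity. For $x\in\eta$, let $b(x,\eta)\in\mR^d$ and $\sigma(x,\eta)\in\mR^d\otimes\mR^d$ be Borel functions of the relative positions $y-x$ of the points $y\in\eta$ with $|y-x|\leq R$. Being local, they also make sense on the torus $\mT_L=\mR^d/L\mZ^d$ for $L\geq8R$.

Let $L=N^{1/d}$ and $h=1/L$. Let $X^1_0,X^2_0,\dots$ be i.i.d.\ with density $\rho_0$ on $\mT^d=\mT_1$, and let $\xi^i_k$ be i.i.d.\ with density $p$ on $\mR^d$, independent of the $X^i_0$. We consider the following scheme on $\mT_L$:
\begin{equation}\label{scheme}
Y^i_{k+1}=Y^i_k+b(Y^i_k,\eta^N_k)+\sigma(Y^i_k,\eta^N_k)\,\xi^i_k,\qquad Y^i_0=LX^i_0,\qquad \eta^N_k=\sum_{i=1}^N\delta_{Y^i_k}.
\end{equation}
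The macroscopic positions and their empirical measure are
$$
X^{N,i}_t=hY^i_{[t/h]},\qquad \mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^{N,i}_t}.
$$
Our assumptions are as follows.
\begin{enumerate}[\bf(H1)]
\item $|b|,\ \|\sigma\|,\ \|\sigma^{-1}\|\leq\kappa$ for some constant $\kappa$.
\item For every configuration $\eta$ and every point $z$,
$$
\sum_{x\in\eta}\Big(|b(x,\eta+\delta_z)-b(x,\eta)|+\|\sigma(x,\eta+\delta_z)-\sigma(x,\eta)\|\Big)\leq\eps.
$$
\item The density $p$ is $C^1$ and centred, and for some $\alpha\in(1,d)$,
$$
p(y)\asymp(1+|y|)^{-d-\alpha},\qquad |\nabla p(y)|\leq C(1+|y|)^{-d-\alpha-1}.
$$
\end{enumerate}

Condition {\bf(H3)} holds for Student's laws with $\alpha$ degrees of freedom, for isotropic $\alpha$-stable laws with $1<\alpha<2$ (see \cite{BJ}), and for the convolution of a Gaussian law with an arbitrarily small stable one. In the stable case, $X^{N,i}$ is Euler's scheme with step $h$ for $\dif X^i=b\,\dif t+h^{1-1/\alpha}\sigma\,\dif S^i$, where the $S^i$ are independent stable processes.

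The basic example of coefficients is obtained by averaging Borel kernels over the neighbours:
\begin{equation}\label{ex}
(b,\sigma)(x,\eta)=\frac1{n(x)}\sum_{y\in\eta,\ |y-x|\leq R}(\bar b,\bar\sigma)(y-x),\qquad n(x)=\eta(\{y:|y-x|\leq R\}).
\end{equation}
Covering a ball of radius $R$ by sets of diameter $R$ shows that the sum of $1/n(x)$ over that ball is at most a constant $C_d$. Hence {\bf(H2)} holds with $\eps=C_d(\operatorname{osc}\bar b+\operatorname{osc}\bar\sigma)$. When $\bar\sigma$ is constant, any bounded Borel kernel $\bar b$ becomes admissible after multiplication by a small factor, which amounts to reducing the time step. So the smallness of $\eps$ plays the role of a Courant--Friedrichs--Lewy condition.

Write $q(x,\eta;\cdot)$ for the density on $\mT_L$ of $x+b(x,\eta)+\sigma(x,\eta)\xi$, where $\xi$ has density $p$. Write $P(\eta,\cdot)$ for the law of the configuration obtained when all points $x\in\eta$ move independently with these densities. Our first result says that the scheme preserves inclusion of configurations, although no sign condition has been imposed on the interaction.

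\begin{theorem}\label{T1}
There is $\eps_0=\eps_0(d,R,\kappa,p)>0$ such that the following holds under {\bf(H1)}--{\bf(H3)} with $\eps\leq\eps_0$. For every $L\geq8R$, every configuration $\eta$ on $\mT_L$ and every $z\in\mT_L$, there is a random pair $(\eta',Y)$ such that $\eta'$ has law $P(\eta,\cdot)$, $\eta'+\delta_Y$ has law $P(\eta+\delta_z,\cdot)$, and the conditional density of $Y$ given $\eta'$ is at least $\frac14q(z,\eta+\delta_z;\cdot)$.
\end{theorem}

From now on {\bf(H1)}--{\bf(H3)} and $\eps\leq\eps_0$ are standing assumptions. We stress that $\eps$ does not tend to zero with $N$.

Our starting point is the work of Zhang \cite{Zh}, which builds on Gy\"ongy and Krylov \cite{GK}. He proved propagation of chaos for Euler's scheme with measurable mean-field kernels at a fixed step $h$, and asked about the joint limit $h\to0$, $N\to\infty$. For Lipschitz and for singular mean-field interactions we refer to \cite{Sz} and \cite{HRZ}. Moderate interactions, whose range shrinks while the number of neighbours diverges, go back to Oelschl\"ager \cite{Oe}; see \cite{OS} for L\'evy noise. In all these regimes each particle averages over many others, and the limiting coefficients can be read off from the kernel. We take a joint limit at the opposite end of the scale, where this averaging is absent. Neighbouring particles can then stay correlated as $N\to\infty$, and the limiting coefficients depend on stationary states for which we have no formula.

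\subsection{Hydrodynamic limit}
For $c\geq0$, let $(\zeta^c_k)_{k\geq0}$ be the Markov chain on $\mT_L$ with kernel $P$ started from a Poisson configuration of intensity $c$. Let $W_1$ be the Wasserstein distance on $\mT^d$.

\begin{theorem}\label{T2}
The limit
\begin{equation}\label{flux}
j(c):=\lim_{k\to\infty}\lim_{L\to\infty}L^{-d}\,\mE\sum_{x\in\zeta^c_k}b(x,\zeta^c_k)
\end{equation}
exists for every $c\geq0$. The function $j$ is Lipschitz and $|j(c)|\leq\kappa c$. Let $\rho_0\in L^\infty\cap BV(\mT^d)$, and let $\rho$ be the entropy solution of
\begin{equation}\label{cl}
\partial_t\rho+\dv j(\rho)=0,\qquad\rho(0)=\rho_0.
\end{equation}
There is $\theta=\theta(d,\alpha)>0$ such that for every $T>0$ and some $C$ independent of $N$,
$$
\sup_{t\in[0,T]}\mE\,W_1\big(\mu^N_t,\rho(t,x)\dif x\big)\leq CN^{-\theta}.
$$
\end{theorem}

The flux is nonlinear in general (Remark \ref{Rnl}), so $\rho$ can develop shocks.

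The classical theorem of this kind is due to Rezakhanlou \cite{Re1}. It covers attractive lattice systems in every dimension, but relies on their product invariant measures. Sepp\"al\"ainen \cite{Se} and Bahadoran, Guiol, Ravishankar and Saada \cite{BGRS} dispensed with explicit invariant measures, by methods specific to $d=1$. Gobron and Saada \cite{GS1,GS2} characterized attractiveness for general conservative lattice dynamics, using couplings in which different particles jump in the two copies; Theorem \ref{T1} is in the same spirit. Jourdain and Roux \cite{JR} obtained one-dimensional conservation laws from Euler's scheme for rank-based particles with stable noise. To our knowledge, Theorem \ref{T2} is the first derivation of a multidimensional entropy solution from a particle system with microscopic interactions and unknown invariant measures. In addition it gives a rate, and it applies to all sufficiently small local perturbations of the underlying independent particles.

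The proof uses the annihilation of opposite discrepancies and the microscopic entropy inequality, as in \cite{Li,Re1}, and Kuznetsov's method \cite{Ku} for the rate. Invariant measures are replaced by a comparison of two scales. Up to time $L$, two coupled copies become ordered on cubes of side $\ll L^{1/\alpha}$, while averages over cubes of side $\gg L^{1/d}$ concentrate around their means. Since $\alpha<d$, there are cubes on which both happen.

\subsection{Propagation of chaos}
Put $u(c)=j(c)/c$ for $c>0$ and $u(0)=0$, and fix a Borel version of $\rho$. The nonlinear process associated with \eqref{cl} solves an ordinary differential equation whose right-hand side jumps across shocks. Below, paths are lifted to $\mR^d$.

\begin{theorem}\label{T3}
In the setting of Theorem \ref{T2}, there is a Borel map $x\mapsto(\Phi_t(x))_{t\leq T}$, unique $\rho_0$-almost everywhere, such that
\begin{equation}\label{ode}
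\Phi_t(x)=x+\int_0^tu\big(\rho(s,\Phi_s(x))\big)\dif s,\qquad \Phi_t(X^1_0)\ \text{has density}\ \rho(t,\cdot).
\end{equation}
Moreover,
$$
\lim_{N\to\infty}\ \max_{i\leq N}\ \mE\Big(\sup_{t\in[0,T]}\big|X^{N,i}_t-\Phi_t(X^i_0)\big|\Big)=0.
$$
\end{theorem}

This is the counterpart, for microscopic interactions and $h=N^{-1/d}$, of the strong propagation of chaos considered in \cite{Zh}. In dimension one, a law of large numbers for tagged particles out of equilibrium was proved by Rezakhanlou \cite{Re2} for systems with product invariant measures. We do not know of an earlier multidimensional result valid beyond shocks. The passage from uniqueness to strong convergence follows the idea of \cite{GK}, and uniqueness rests on Ambrosio's theorem \cite{Am}, applied as in \cite{ABD}.

Our results have the following limitations. Purely Gaussian increments, which are the setting of \cite{Zh}, are not covered, because Theorem \ref{T1} is false for them (Remark \ref{Rg}). Our exponent $\theta$ is not claimed to be optimal, and Theorem \ref{T3} comes without a rate.

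\subsection{Plan and Notations}
Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 2, 3 and 4. We use the following notation.
\begin{itemize}
\item $\|\mu\|$ is the total variation of a measure $\mu$, and $\mu(\varphi)=\int\varphi\,\dif\mu$. The \emph{current} of $\eta$ is the vector measure $J(\eta)=\sum_{x\in\eta}b(x,\eta)\delta_x$.
\item For $1\leq r\leq L$, an \emph{$r$-partition} is a partition of $\mT_L$ into congruent cubes $Q$ with side in $[r,2r]$. We write $Q^+$ for the closed $R$-neighbourhood of $Q$. The sets $Q^+$ have bounded overlap, and $|Q^+\setminus Q|\leq Cr^{d-1}$.
\item $\theta_0=(d-\alpha)/(d+2\alpha)\in(0,1)$ and $\gamma=\min\{1,(\alpha-1)/2\}$. Note that $\mE|\xi|^{1+\gamma}<\infty$.
\item $M$ is an upper bound for the densities under consideration. The constants $C,c_0>0$ may depend on $d,R,\kappa,p,M,T$ and the $BV$ norm of $\rho_0$, and on nothing else.
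\end{itemize}

\section{Proof of Theorem \ref{T1}}

We first record three properties of $q$. Let $\eps_x$ be the summand in {\bf(H2)}. Then
\begin{gather}
q(x,\eta;y)\geq c_0(1+\dist(x,y))^{-d-\alpha},\label{q1}\\
q(x,\eta;\cdot)\leq Cq(x',\zeta;\cdot)\quad\text{if }\dist(x,x')\leq R,\label{q2}\\
e^{-C\eps_x}\leq q(x,\eta+\delta_z;\cdot)/q(x,\eta;\cdot)\leq e^{C\eps_x}.\label{q3}
\end{gather}
It suffices to check these in $\mR^d$, since they survive periodization. There the density is $|\det\sigma|^{-1}p(v)$ with $v=\sigma^{-1}(y-x-b)$. It is comparable to $(1+|y-x|)^{-d-\alpha}$, which gives \eqref{q1} and \eqref{q2}. For \eqref{q3}, join the two values of $(b,\sigma)$ by a segment. Along it $\|\sigma^{-1}\|\leq2\kappa$ if $\eps\leq1/(2\kappa)$, and the derivative of the logarithm of the density is
$$
-\operatorname{tr}(\sigma^{-1}\dot\sigma)-\nabla\log p(v)\cdot\sigma^{-1}(\dot b+\dot\sigma v).
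$$
This is $O(\eps_x)$ because $(1+|v|)|\nabla\log p(v)|$ is bounded.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\eta=\sum_{i=1}^n\delta_{x_i}$, and put
$$
f_i=q(x_i,\eta;\cdot),\qquad f_i'=q(x_i,\eta+\delta_z;\cdot),\qquad g=q(z,\eta+\delta_z;\cdot).
$$
For $0\leq k\leq n$ let $\Pi_k=\prod_{i\leq k}f_i'(y_i)\prod_{i>k}f_i(y_i)$. For $1\leq k\leq n$ let
$$
S_k=\big[f_k(y_k)f_k'(y)-f_k'(y_k)f_k(y)\big]\prod_{i<k}f_i'(y_i)\prod_{i>k}f_i(y_i),
$$
and define
$$
\Gamma(y_1,\dots,y_n,y)=g(y)\Pi_n+\sum_{k=1}^nS_k.
$$
Since $\int S_k\,\dif y=\Pi_{k-1}-\Pi_k$, we have $\int\Gamma\,\dif y=\Pi_0$. Each $S_k$ changes sign when $y$ and $y_k$ are exchanged. Hence $\Gamma$ and $g\Pi_n$ give the same integral to every bounded symmetric function of the $n+1$ variables.

It remains to check positivity. We have $S_k=0$ unless $\dist(x_k,z)\leq R$, and
$$
S_k=\Pi_k\,f'_k(y)\Big[\frac{f_k}{f_k'}(y_k)-\frac{f_k}{f_k'}(y)\Big].
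$$
By \eqref{q3} and {\bf(H2)}, all the ratios $\Pi_k/\Pi_n$ lie in $[e^{-C\eps},e^{C\eps}]$. Together with \eqref{q2} and \eqref{q3}, this gives $|S_k|\leq C\eps_{x_k}g\Pi_n$. So for small $\eps$, uniformly in $n$,
$$
\Gamma\geq(1-C\eps)g\Pi_n\geq\tfrac14g\Pi_0.
$$
Thus $\Gamma$ is a probability density. Sample $(Y_1,\dots,Y_n,Y)$ from it and take $\eta'=\sum_i\delta_{Y_i}$.
\end{proof}

\begin{remark}\label{Rg}
Let $p$ be Gaussian and work in $\mR^d$. In \eqref{ex} take $\bar\sigma=I$ and $\bar b(y)=2\lambda\operatorname{sgn}(y_1)e_1$, with any $\lambda\in(0,R/2)$. Let $\eta=\delta_0$ and $z=-Re_1/2$. Starting from $\eta$, the landing point is centred at $0$. Starting from $\eta+\delta_z$, both landing points have means with negative first coordinate. So for large $s$, adding $z$ decreases the expected number of points in $\{y_1>s\}$, and no monotone coupling exists.
\end{remark}

We draw two consequences of Theorem \ref{T1}. For a pair $(\eta,\zeta)$ of configurations write
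$$
\omega=\eta\wedge\zeta,\qquad A=\eta-\omega,\qquad B=\zeta-\omega.
$$
For every Borel set $Q$,
\begin{gather}
A(Q)=(\eta(Q)-\zeta(Q))^++A(Q)\wedge B(Q),\label{AB}\\
|J(\eta)(Q)-J(\zeta)(Q)|\leq(\kappa+\eps)(A+B)(Q^+).\label{JL}
\end{gather}
The second inequality follows from {\bf(H2)} by adding points to $\omega$ one at a time. Integrating \eqref{q1} over a cube $Q$ of an $r$-partition, we also obtain
\begin{equation}\label{ov}
\int q(x,\eta;y)\wedge q(x',\zeta;y)\,\dif y\geq c_0r^{-\alpha},\qquad x,x'\in Q.
\end{equation}

\begin{lemma}\label{Lc}
Let $\cQ$ be an $r$-partition. For any $\eta,\zeta$ there are random configurations $\eta',\zeta',\omega'$ with laws $P(\eta,\cdot)$, $P(\zeta,\cdot)$, $P(\omega,\cdot)$ such that $\omega'\leq\eta'\wedge\zeta'$ and
$$
\mE\|\eta'-\zeta'\|\leq\|\eta-\zeta\|-c_0r^{-\alpha}\sum_{Q\in\cQ}A(Q)\wedge B(Q).
$$
\end{lemma}

\begin{proof}
Let $m$ be the last sum. List the points $a_1,a_2,\dots$ of $A$ and $a_1^*,a_2^*,\dots$ of $B$ so that $a_i$ and $a_i^*$ lie in the same cube for $i\leq m$. Sample $\omega'$ from $P(\omega,\cdot)$. The conditional law in Theorem \ref{T1} is explicit, and Borel in all its arguments. Applying it repeatedly, we add points $y_1,y_2,\dots$ so that $\omega'+\sum_{l\leq i}\delta_{y_l}$ has law $P(\omega+\sum_{l\leq i}\delta_{a_l},\cdot)$. In the same way we add points $y_i^*$ for the $a_i^*$. The final configurations are $\eta'$ and $\zeta'$.

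At each step $i\leq m$ we sample $(y_i,y_i^*)$ from a maximal coupling of their two conditional laws. By Theorem \ref{T1} and \eqref{ov}, they coincide with probability at least $c_0r^{-\alpha}$. Finally, $\|\eta'-\zeta'\|\leq\|A\|+\|B\|-2\#\{i\leq m:y_i=y_i^*\}$.
\end{proof}

Iterating Lemma \ref{Lc} gives a Markov coupling $(\eta_k,\zeta_k)$ of two copies of the chain, which we call \emph{the coupling}. It preserves order, $\mE\|\eta_k-\zeta_k\|$ is nonincreasing, and
\begin{equation}\label{ann}
\sum_{k\geq0}\sum_{Q\in\cQ}\mE\big[A_k(Q)\wedge B_k(Q)\big]\leq Cr^\alpha\,\mE\|\eta_0-\zeta_0\|.
\end{equation}

\begin{lemma}\label{Lv}
Let $\eta_0$ be Poisson with intensity at most $M$, and let $\cQ$ be an $r$-partition. Then
$$
\sum_{Q\in\cQ}\mE\Big[|\eta_k(Q)-\mE\eta_k(Q)|+|J(\eta_k)(Q)-\mE J(\eta_k)(Q)|\Big]\leq CL^d\Big(\frac{k+1}{r^d}\Big)^{1/2}.
$$
\end{lemma}

\begin{proof}
Consider the vector $\Psi(\eta)=(\eta(Q),J(\eta)(Q))_{Q\in\cQ}$ with the Euclidean norm. By \eqref{JL} and bounded overlap, $|\Psi(\eta+\delta_z)-\Psi(\eta)|\leq C$. By Theorem \ref{T1}, the same bound holds for $P^n\Psi$, with the same constant, for every $n$.

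Decompose $\Psi(\eta_k)-\mE\Psi(\eta_k)$ along the martingale $P^{k-n}\Psi(\eta_n)$, $0\leq n\leq k$. The term at time $0$ has second moment at most $CL^d$, by the Poincar\'e inequality for Poisson processes \cite[Chapter 18]{LP}. Given $\eta_{n-1}$, the configuration $\eta_n$ consists of $\|\eta_0\|$ independent points, and moving one of them changes $P^{k-n}\Psi$ by at most $2C$. By the Efron--Stein inequality, each increment has second moment at most $C\mE\|\eta_0\|\leq CL^d$. Hence $\mE|\Psi(\eta_k)-\mE\Psi(\eta_k)|^2\leq C(k+1)L^d$. We conclude by the Cauchy--Schwarz inequality, since there are at most $(L/r)^d$ cubes.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We first construct the flux. The distance of $\eta$ from equilibrium at density $c$ in a cube $Q$ will be measured by
$$
\Delta_Q(\eta,c)=\big|\eta(Q)-c|Q|\big|+\big|J(\eta)(Q)-j(c)|Q|\big|.
$$

\begin{lemma}\label{Le}
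The limit \eqref{flux} exists, $j$ is Lipschitz, and $|j(c)|\leq\kappa c$. For $c\in[0,M]$, $0\leq k\leq L^{4/3}$ and every $r$-partition $\cQ$,
$$
\sum_{Q\in\cQ}\mE\Delta_Q(\zeta^c_k,c)\leq CL^d\big((1+k)^{-\theta_0}+r^{-\theta_0/2}\big).
$$
\end{lemma}

\begin{proof}
We drop the superscript $c$. By translation invariance, $\mE\zeta_k=c\,\dif x$ and $\mE J(\zeta_k)=j^L_k(c)\,\dif x$ for some vector $j_k^L(c)$ with $|j^L_k(c)|\leq\kappa c$. The coupling of two ordered Poisson configurations and \eqref{JL} show that $j^L_k$ is Lipschitz with constant $\kappa+\eps$.

\emph{Step 1: dependence on time.} Let $D(n,m)$ be the infimum of $L^{-d}\mE\|\zeta_n-\zeta_m\|$ over all joint laws with the given marginals. Suppose $1\leq n\leq m\leq2n$ and $n\leq L^{4/3}$. Put $s=n^{3/(d+2\alpha)}$; then $s\leq L$ because $d+2\alpha>4$. Run the coupling for an $s$-partition during $n$ steps, starting from $(\zeta_0,\zeta_{m-n})$. The mean distance after $n$ steps is at most its average over the preceding steps. Both copies have mean density $c$, so \eqref{AB}, \eqref{ann} and Lemma \ref{Lv} give
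$$
D(n,m)\leq C\big((n/s^d)^{1/2}+s^\alpha/n\big)\leq Cn^{-\theta_0}.
$$
Using the triangle inequality along $n,2n,4n,\dots$ and then \eqref{JL}, we get
\begin{equation}\label{time}
D(n,m)+|j^L_n(c)-j^L_m(c)|\leq Cn^{-\theta_0},\qquad1\leq n\leq m\leq L^{4/3}.
\end{equation}

\emph{Step 2: dependence on volume.} Let $\Lambda=[0,L/2)^d$, viewed as a subset of $\mT_{L'}$ for some $L'\geq L$, and let $\zeta_k$ be the chain on $\mT_{L'}$. Let $\chi_0$ be the restriction of $\zeta_0$ to $\Lambda$. Obtain $\chi_{k+1}$ by moving the points of $\chi_k$ according to the scheme in $\mR^d$ and deleting those that land outside $\Lambda$. The law of $\chi_k$ does not depend on $L'$.

Given $\chi_k$, the configuration $\chi_{k+1}$ is contained in one with law $P(\chi_k,\cdot)$. By Lemma \ref{Lc} we may therefore arrange that $\chi_k\leq\zeta_k$ for all $k$. The mean number of points deleted in one step is then at most
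$$
Cc\int_\Lambda(1+\dist(x,\Lambda^c))^{-\alpha}\dif x\leq CL^{d-1}.
$$
Thus $\mE(\zeta_n-\chi_n)(\Lambda^+)\leq C(n+1)L^{d-1}$. By \eqref{JL}, $j^{L'}_n(c)|\Lambda|$ differs from $\mE J(\chi_n)(\Lambda)$ by at most $C(n+1)L^{d-1}$. Hence
$$
|j^L_n(c)-j^{L'}_n(c)|\leq C(n+1)/L,\qquad L'\geq L.
$$
Together with \eqref{time}, this proves that both limits in \eqref{flux} exist and that
$$
|j^L_n(c)-j(c)|\leq C(n/L+n^{-\theta_0}),\qquad n\geq1.
$$

\emph{Step 3.} The claimed bound is trivial for $k=0$. For $k\geq1$ let $n=\min\{k,[\sqrt r]\}$. By \eqref{time} and \eqref{JL}, replacing $\zeta_k$ by $\zeta_n$ costs at most $CL^dn^{-\theta_0}$. By Lemma \ref{Lv} and Step 2, the sum for $\zeta_n$ is at most $CL^d(r^{-3/4}+r^{-1/2}+n^{-\theta_0})$.
\end{proof}

\begin{remark}\label{Rnl}
In \eqref{ex} take $\bar\sigma=I$ and $\bar b(y)=\lambda e_1\1_{y\neq0}$. Then $j(c)=\lambda(c-a(c))e_1$, where $a(c)$ is the limit of $L^{-d}\mE\sum_{x}1/n(x)$. The covering argument after \eqref{ex} shows that $a$ is bounded, and $a(0)=0$. On the other hand, $\sum_{x\in\zeta\cap Q}1/n(x)\geq\zeta(Q)/\zeta(Q^+)$, so Lemma \ref{Le} with a large fixed $r$ gives $a(c)>0$ for $c>0$. Thus $j$ is not affine.
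\end{remark}

We turn to the system out of equilibrium. Let $M=\|\rho_0\|_\infty$, $K=\lceil(T+1)L\rceil$ and $T'=Kh$. We may assume that $N$ is large, so that $K\leq L^{4/3}$. Fix an $\ell$-partition $\cQ$ with
$$
\ell=L^{3/(d+2\alpha)}.
$$
Let $\eta_k$ be the chain started from a Poisson configuration with intensity $\rho_0(hx)\dif x$. We can arrange that $\mE\|\eta_0-\eta^N_0\|\leq\sqrt N$, and then the coupling gives
\begin{equation}\label{poi}
\mE\|\eta_k-\eta_k^N\|\leq\sqrt N,\qquad k\geq0.
\end{equation}
Comparison with $\zeta^M_k$ shows that $\mE\eta_k\leq M\dif x$. Define the deterministic function $w_k:\mT_L\to[0,M]$ to be equal to $\mE\eta_k(Q)/|Q|$ on each $Q\in\cQ$, and put $w(t,x)=w_{[t/h]}(Lx)$. For random variables $f_k(Q)$ indexed by times and by the cubes of a partition, write
$$
\langle f\rangle=\frac1{KL^d}\sum_{k<K}\sum_Q\mE f_k(Q).
$$

For $c\in[0,M]$, construct $\eta_0$ and $\zeta^c_0$ from one Poisson process on $\mT_L\times[0,M]$, so that
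$$
\mE A_0=(\rho_0(hx)-c)^+\dif x,\qquad\mE B_0=(c-\rho_0(hx))^+\dif x.
$$
Run the coupling $(\eta_k,\zeta^c_k)$ for the partition $\cQ$, and set
$$
e^c_k(Q)=\big|A_k(Q)-(w_k-c)^+|Q|\big|+\big|B_k(Q)-(c-w_k)^+|Q|\big|.
$$
By \eqref{AB}, \eqref{ann} and Lemma \ref{Lv}, uniformly in $c$,
\begin{equation}\label{ec}
\langle e^c\rangle\leq C\big(\ell^\alpha/K+(K/\ell^d)^{1/2}\big)\leq CL^{-\theta_0}.
\end{equation}
Since both mean densities are at most $M$, we also have
\begin{equation}\label{bd}
\mE(A_k+B_k)(Q^+\setminus Q)\leq C\ell^{d-1}.
\end{equation}

The next lemma expresses local equilibrium at every scale up to $\ell$.

\begin{lemma}\label{Ll}
Let $1\leq r\leq\ell$, and let $\cQ'$ be an $r$-partition refining $\cQ$. With sums taken over $Q'\in\cQ'$,
$$
\big\langle\Delta_{Q'}(\eta_k,w_k)\big\rangle+\big\langle\Delta_{Q'}(\eta^N_k,w_k)\big\rangle\leq Cr^{-\theta_0/4}.
$$
\end{lemma}

\begin{proof}
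Let $\delta=r^{-\theta_0/4}$. Given $k$ and $Q\in\cQ$, choose $c\in\delta\mZ\cap[0,M]$ with $|w_k-c|\leq\delta$ on $Q$. This choice is deterministic. By \eqref{JL} and the Lipschitz continuity of $j$,
$$
\sum_{Q'\subset Q}\Delta_{Q'}(\eta_k,w_k)\leq\sum_{Q'\subset Q}\Delta_{Q'}(\zeta^c_k,c)+C\delta|Q|+C(A_k+B_k)(Q^+).
$$
By \eqref{bd}, the mean of the last term is at most $C(\mE e^c_k(Q)+\delta|Q|+\ell^{d-1})$. We bound the terms depending on $c$ by their sum over the at most $C/\delta$ possible values of $c$. Lemma \ref{Le} and \eqref{ec} then give
$$
\big\langle\Delta_{Q'}(\eta_k,w_k)\big\rangle\leq C\delta+C/\ell+C\delta^{-1}\big(L^{-\theta_0}+r^{-\theta_0/2}\big)\leq C\delta.
$$
By \eqref{poi} and \eqref{JL}, passing to $\eta^N_k$ costs at most $CN^{-1/2}\leq C\delta$.
\end{proof}

Let $F(a,c)=\operatorname{sgn}(a-c)(j(a)-j(c))$. We now show that $w$ satisfies Kruzhkov's inequalities approximately.

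\begin{lemma}\label{Lk}
There is $\theta_1=\theta_1(d,\alpha)>0$ such that for all $c\in[0,M]$ and all nonnegative $\psi\in C^2([0,T']\times\mT^d)$ with $\psi(T',\cdot)=0$,
$$
\int_0^{T'}\!\!\!\int\big(|w-c|\,\partial_t\psi+F(w,c)\cdot\nabla\psi\big)\dif x\,\dif t+\int|\rho_0-c|\,\psi(0,x)\,\dif x\geq-CL^{-\theta_1}\|\psi\|_{C^2}.
$$
\end{lemma}

\begin{proof}
Assume $\|\psi\|_{C^2}=1$ and put $\varphi_k(x)=\psi(kh,hx)$. We have
$$
|\varphi_k(x+y)-\varphi_k(x)-y\cdot\nabla\varphi_k(x)|\leq C|hy|^{1+\gamma}.
$$
Since $\xi$ is centred, it follows that for any configuration $\chi$, and $\chi'$ with law $P(\chi,\cdot)$,
$$
\mE\chi'(\varphi_k)=\chi(\varphi_k)+J(\chi)(\nabla\varphi_k)+O(h^{1+\gamma}\|\chi\|).
$$
By Lemma \ref{Lc}, $A_{k+1}\leq\eta_{k+1}-\omega'$, where $\omega'$ has conditional law $P(\omega_k,\cdot)$. We apply the last identity to $\eta_k$ and to $\omega_k$, use $\varphi_{k+1}\geq0$, and sum over $k<K$. As $\varphi_K=0$, we obtain
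\begin{equation}\label{mic}
\mE A_0(\varphi_0)+\sum_{k<K}\mE\Big[A_k(\varphi_{k+1}-\varphi_k)+\big(J(\eta_k)-J(\omega_k)\big)(\nabla\varphi_{k+1})\Big]\geq-CL^dh^\gamma.
\end{equation}

We now identify the terms cube by cube. Fix $k$ and $Q\in\cQ$. By definition, $A_k(Q)$ is within $e^c_k(Q)$ of $(w_k-c)^+|Q|$. For the current we use \eqref{JL}. If $w_k\leq c$ on $Q$, then
$$
|(J(\eta_k)-J(\omega_k))(Q)|\leq CA_k(Q^+),\qquad A_k(Q)\leq e^c_k(Q).
$$
If $w_k>c$ on $Q$, then $B_k(Q)\leq e_k^c(Q)$. Inserting $J(\zeta^c_k)$, we find
$$
\big|(J(\eta_k)-J(\omega_k))(Q)-(j(w_k)-j(c))|Q|\big|\leq\Delta_Q(\eta_k,w_k)+\Delta_Q(\zeta^c_k,c)+CB_k(Q^+).
$$
By \eqref{ec}, \eqref{bd}, Lemma \ref{Le} and Lemma \ref{Ll} with $\cQ'=\cQ$, the average $\langle\cdot\rangle$ of all these errors is at most $C\ell^{-\theta_0/4}$.

Finally, $h^{-1}(\varphi_{k+1}-\varphi_k)$ and $h^{-1}\nabla\varphi_{k+1}$ on $Q$ differ by $O(\ell h)$ from the values of $\partial_t\psi$ and $\nabla\psi$ at any point of $[kh,(k+1)h]\times hQ$. Dividing \eqref{mic} by $L^d$ gives
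\begin{multline*}
\int_0^{T'}\!\!\!\int\big((w-c)^+\partial_t\psi+\1_{w>c}(j(w)-j(c))\cdot\nabla\psi\big)+\int(\rho_0-c)^+\psi(0,\cdot)\\
\geq-C\big(h^\gamma+\ell h+\ell^{-\theta_0/4}\big).
\end{multline*}
The same argument for $B_k$ gives the inequality for $(c-w)^+$. We add the two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We recall the standard theory of \eqref{cl} for Lipschitz $j$ and $\rho_0\in L^\infty\cap BV$ (see \cite{Kr} and \cite[Chapter 4]{HR}). The entropy solution exists and is unique, $0\leq\rho\leq M$, and
\begin{equation}\label{bv}
\|\rho(t,\cdot+z)-\rho(s,\cdot)\|_{L^1}\leq C(|z|+|t-s|),\qquad s,t\geq0.
\end{equation}
It satisfies $\iint(|\rho-c|\partial_s\psi+F(\rho,c)\cdot\nabla\psi)\geq0$ for all $c\geq0$ and all smooth $\psi\geq0$ with compact support in $(0,\infty)\times\mT^d$.

Let $\varrho_\delta$ be a mollifier at scale $\delta$ with compact support in $(0,\delta)\times\{|y|<\delta\}$, and take
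$$
\psi(t,x,s,y)=(T'-t)\varrho_\delta(s-t,y-x).
$$
Apply Lemma \ref{Lk} in the variables $(t,x)$ with $c=\rho(s,y)$, and the entropy inequality in the variables $(s,y)$ with $c=w(t,x)$. Integrate each over the remaining variables and add. Since $F$ is symmetric, the derivatives of $\varrho_\delta$ cancel, and we are left with
$$
\int|w(t,x)-\rho(s,y)|\varrho_\delta(s-t,y-x)\leq T'\int|\rho_0(x)-\rho(s,y)|\varrho_\delta(s,y-x)+CL^{-\theta_1}\delta^{-d-3}.
$$
By \eqref{bv} and the choice $\delta=L^{-\theta_1/(d+4)}$,
\begin{equation}\label{L1}
\|w-\rho\|_{L^1([0,T']\times\mT^d)}\leq CL^{-\theta_1/(d+4)}.
\end{equation}

For $k=[s/h]$, comparing masses on the cubes $hQ$ gives
$$
W_1(\mu^N_s,\rho(s))\leq C\Big(\ell h+N^{-1}\sum_{Q\in\cQ}\Delta_Q(\eta^N_k,w_k)+\|w(s)-\rho(s)\|_{L^1}\Big).
$$
By Lemma \ref{Ll} and \eqref{L1}, we get $\int_0^{T'}\mE W_1(\mu^N_s,\rho(s))\dif s\leq CL^{-\theta_2}$ for some $\theta_2=\theta_2(d,\alpha)\in(0,1)$. Moreover, $\mE W_1(\mu^N_t,\mu^N_s)\leq C(|t-s|+h)$ because $\mE|\xi|<\infty$, and $W_1(\rho(t),\rho(s))\leq C|t-s|$. Averaging over $s\in[t,t+L^{-\theta_2/2}]$ proves the theorem with $\theta=\theta_2/(2d)$.
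\end{proof}

\section{Propagation of chaos: Proof of Theorem \ref{T3}}

We keep the notation of Section 3. Lemma \ref{Ll} says that the average drift of the particles in a cube is close to $u(w)$. We first show that the same holds for the time average of the drift of one particle. For $x\in\eta^N_k$ put
$$
V_k(x)=b(x,\eta^N_k)-u(w_k(x)),\qquad G^i_n=h\sum_{k<n}V_k(Y^i_k).
$$
Note that $|V_k|\leq2\kappa$.

\begin{lemma}\label{Lt}
We have $\lim_{N\to\infty}\mE\max_{n\leq K}|G^1_n|=0$.
\end{lemma}

\begin{proof}
The idea is that labels mix quickly even when the unlabelled configurations are observed. Let $\cH_k=\sigma(\eta^N_0,\dots,\eta^N_k)$. The points of $\eta^N_k$ are almost surely distinct. We list them in a fixed measurable order, so that conditional expectations at a point $x\in\eta^N_k$ make sense. For $x=Y^i_k$ let $g_k(x)=G^i_k$ and $Z_x=Y^i_{k+1}$, and define
$$
m_k(x)=\mE[g_k(x)\,|\,\cH_k],\qquad\tilde m_k(x)=m_k(x)+hV_k(x).
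$$
These quantities are bounded by $C$ for $k\leq K$.

\emph{Step 1: an energy identity.} Given the labelled past up to time $k$, the points $Z_x$ are independent, with the $\cH_k$-measurable densities $q(x,\eta^N_k;\cdot)$. Hence $\mE[g_k(x)\,|\,\cH_k,Z]=m_k(x)$, where $Z=(Z_x)_x$. Since $g_{k+1}(Z_x)=g_k(x)+hV_k(x)$, it follows that
$$
m_{k+1}(y)=\mE[\tilde m_k(x(y))\,|\,\cH_{k+1}],\qquad y\in\eta^N_{k+1},
$$
where $x(y)$ is the point with $Z_{x(y)}=y$. Put $d_k(x)=\mE[\,|\tilde m_k(x)-m_{k+1}(Z_x)|^2\,|\,\cH_k]$. By orthogonality,
$$
\mE\sum_xd_k(x)=\mE\sum_x|\tilde m_k(x)|^2-\mE\sum_y|m_{k+1}(y)|^2.
$$
As $m_0=0$ and $|\tilde m_k|^2\leq|m_k|^2+Ch$, summing over $k$ gives
\begin{equation}\label{en}
\sum_{k<K}\mE\sum_xd_k(x)\leq CN.
\end{equation}

\emph{Step 2: exchanging two particles.} Let $r=\min\{\ell,L^{1/(4\alpha)}\}$, and let $\cQ'$ be an $r$-partition refining $\cQ$. Condition on $\cH_k$. Then $m_{k+1}(y)=H(\eta^N_{k+1},y)$ for a deterministic function $H$.

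Let $x\neq x'$ be points of $\eta^N_k$ in the same cube $Q'\in\cQ'$, and let $\nu=q(x,\eta^N_k;\cdot)\wedge q(x',\eta^N_k;\cdot)$. The density of $(Z_x,Z_{x'})$ is at least $\nu\otimes\nu$. The configuration $\chi$ formed by the other landing points is independent of this pair. Write $H^*=H(\chi+\delta_y+\delta_{y'},y)$. Taking $(Z_x,Z_{x'})=(y,y')$ in $d_k(x)$ and $(Z_x,Z_{x'})=(y',y)$ in $d_k(x')$, we get
\begin{align*}
d_k(x)+d_k(x')&\geq\iint\mE_\chi\big[|\tilde m_k(x)-H^*|^2+|\tilde m_k(x')-H^*|^2\big]\nu(y)\nu(y')\,\dif y\,\dif y'\\
&\geq c_0r^{-2\alpha}|\tilde m_k(x)-\tilde m_k(x')|^2,
\end{align*}
where we used \eqref{ov}. Let $\bar m_k(x)$ be the average of $\tilde m_k$ over the points of $\eta^N_k$ in the cube of $\cQ'$ containing $x$. Averaging over pairs in each cube and using \eqref{en}, we obtain
\begin{equation}\label{mix}
\sum_{k<K}\mE\sum_x|\tilde m_k(x)-\bar m_k(x)|^2\leq Cr^{2\alpha}N.
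\end{equation}

\emph{Step 3.} By exchangeability, and because $V_k$ is $\cH_k$-measurable, for $n\leq K$ we have
$$
N\,\mE|G^1_n|^2=2h\sum_{k<n}\mE\sum_x\tilde m_k(x)\cdot V_k(x)+O(Nh).
$$
Since $j(w_k)=w_ku(w_k)$, in each cube of $\cQ'$ we have
$$
\Big|\sum_{x\in\eta^N_k\cap Q'}V_k(x)\Big|\leq(1+\kappa)\Delta_{Q'}(\eta^N_k,w_k).
$$
Write $\tilde m_k=\bar m_k+(\tilde m_k-\bar m_k)$. For the first part we use Lemma \ref{Ll}, and for the second we use \eqref{mix} and the Cauchy--Schwarz inequality. This gives
$$
\max_{n\leq K}\mE|G^1_n|^2\leq C\big(r^{-\theta_0/4}+r^\alpha h^{1/2}+h\big)\longrightarrow0.
$$
Finally, $|G^1_n-G^1_{n'}|\leq2\kappa h|n-n'|$, so the maximum can be taken inside the expectation.
\end{proof}

We shall use the following case of Ambrosio's renormalization theorem \cite[Theorem 3.5]{Am}. \emph{If $\mathbf B$ is a divergence-free $BV_{loc}$ vector field on an open subset of $\mR^n$, $\vartheta$ is bounded and measurable, and $\dv(\vartheta\mathbf B)=0$, then $\dv(\vartheta^2\mathbf B)=0$.}

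Call a probability measure $\Pi$ on $C([0,T];\mT^d)$ \emph{admissible} if its time marginals have densities $\rho(t,\cdot)$ and it is concentrated on integral curves of $u(\rho)$. The next lemma is a known consequence of renormalization (compare \cite{Am,ABD}). We include the short proof.

\begin{lemma}\label{Lu}
There is at most one admissible measure, and under it the path is a Borel function of its starting point.
\end{lemma}

\begin{proof}
Suppose first that $\vartheta$ is bounded and that $\vartheta\rho$ is a weakly continuous solution of
$$
\partial_t(\vartheta\rho)+\dv(\vartheta j(\rho))=0
$$
vanishing at $t=0$. Put $\mathbf B=(\rho,j(\rho))$ for $t>0$. For $t<0$ put $\mathbf B=(\rho_0,0)$ and $\vartheta=0$. By \eqref{cl} and \eqref{bv}, $\mathbf B$ is a divergence-free $BV_{loc}$ field in space-time, and $\dv(\vartheta\mathbf B)=0$. Hence $\dv(\vartheta^2\mathbf B)=0$. So $\int\vartheta^2\rho\,\dif x$ is almost everywhere constant in time, and therefore $\vartheta\rho=0$.

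Now let $\Pi$ be admissible, and let $\Pi_x$ be its disintegration with respect to the starting point. Suppose that $\Pi_x$ is not a Dirac mass on a set of positive $\rho_0$-measure. By separability, there are a time $t<T$, disjoint balls $E_1,E_2$, a number $\delta>0$ and a set $S$ of positive $\rho_0$-measure with the following property: for $x\in S$ and $i=1,2$, the event $\mathcal E_i$ that the path lies in $E_i$ at time $t$ has $\Pi_x(\mathcal E_i)\geq\delta$. The measures
$$
\Pi^i=\int_S\Pi_x(\,\cdot\,|\,\mathcal E_i)\rho_0(x)\,\dif x
$$
are bounded by $\Pi/\delta$. The difference of their marginals is thus a solution $\vartheta\rho$ as above. It vanishes at time $0$ but not at time $t$, which is a contradiction.

This proves the second assertion. Applying it to the average of two admissible measures proves the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By exchangeability it suffices to treat $i=1$. We write $X^N=X^{N,1}$ and $X_0=X^1_0$, and put
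$$
I^N_t=\int_0^tu\big(w(s,X^N_s)\big)\dif s.
$$
By Burkholder's inequality, the maximum over $n\leq K$ of the martingale $h\sum_{k<n}\sigma(Y^1_k,\eta^N_k)\xi^1_k$ has $(1+\gamma)$-th moment at most $CKh^{1+\gamma}\leq Ch^\gamma$. Together with \eqref{scheme} and Lemma \ref{Lt}, this gives
\begin{equation}\label{XI}
\lim_{N\to\infty}\mE\sup_{t\leq T}|X^N_t-X_0-I^N_t|=0.
\end{equation}
The paths $I^N$ are $\kappa$-Lipschitz, so $(X_0,I^N)$ takes values in a fixed compact subset of $\mT^d\times C([0,T];\mR^d)$. Let $(X_0,I)$ be a limit in law along a subsequence, and put $X_t=X_0+I_t$. By Theorem \ref{T2} and exchangeability, $X_t$ has density $\rho(t,\cdot)$.

Let $v:[0,T]\times\mT^d\to\mR^d$ be continuous. The function $u(w(s,\cdot))$ is constant on the cubes $hQ$, $Q\in\cQ$, whose diameters tend to zero. By \eqref{poi}, the masses that the law of $X^N_s$ gives to these cubes differ from those of $w(s,x)\dif x$ by at most $N^{-1/2}$ in total. Hence, by \eqref{L1},
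$$
\mE\int_0^T|u(w)-v|(s,X^N_s)\,\dif s=\int_0^T\!\!\!\int|j(w)-wv|+o(1)\longrightarrow\int_0^T\!\!\!\int\rho\,|u(\rho)-v|.
$$
Passing to the limit and then using the marginals of $X$, we deduce that
$$
\mE\sup_{t\leq T}\Big|I_t-\int_0^tu(\rho(s,X_s))\,\dif s\Big|\leq2\int_0^T\!\!\!\int\rho\,|u(\rho)-v|.
$$
The right-hand side can be made arbitrarily small, so the law of $X$ is admissible. Lemma \ref{Lu} now gives the existence and uniqueness of $\Phi$ in \eqref{ode}. It also shows that the whole sequence $(X_0,I^N)$ converges in law to $(X_0,U(X_0))$, where $U(x)=\Phi_\cdot(x)-x$.

Finally, let $\Theta:\mT^d\to C([0,T];\mR^d)$ be continuous. By the convergence in law and the triangle inequality,
$$
\limsup_{N\to\infty}\mE\|I^N-U(X_0)\|_\infty\leq2\,\mE\|\Theta(X_0)-U(X_0)\|_\infty.
$$
Continuous maps are dense in $L^1(\rho_0\,\dif x;C([0,T];\mR^d))$, so the left-hand side is zero. In view of \eqref{XI}, the theorem follows.
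\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} L. Ambrosio, Transport equation and Cauchy problem for $BV$ vector fields. \emph{Invent. Math.} \textbf{158} (2004), 227--260.

\bibitem{ABD} L. Ambrosio, F. Bouchut and C. De Lellis, Well-posedness for a class of hyperbolic systems of conservation laws in several space dimensions. \emph{Comm. Partial Differential Equations} \textbf{29} (2004), 1635--1651.

\bibitem{BGRS} C. Bahadoran, H. Guiol, K. Ravishankar and E. Saada, Euler hydrodynamics of one-dimensional attractive particle systems. \emph{Ann. Probab.} \textbf{34} (2006), 1339--1369.

\bibitem{BJ} K. Bogdan and T. Jakubowski, Estimates of heat kernel of fractional Laplacian perturbed by gradient operators. \emph{Comm. Math. Phys.} \textbf{271} (2007), 179--198.

\bibitem{GS1} T. Gobron and E. Saada, Couplings, attractiveness and hydrodynamics for conservative particle systems. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{46} (2010), 1132--1177.

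\bibitem{GS2} T. Gobron and E. Saada, Couplings and attractiveness for general exclusion processes. \emph{Ensaios Mat.} \textbf{38} (2023).

\bibitem{GK} I. Gy\"ongy and N. V. Krylov, Existence of strong solutions for It\^o's stochastic equations via approximations. \emph{Probab. Theory Related Fields} \textbf{105} (1996), 143--158.

\bibitem{HRZ} Z. Hao, M. R\"ockner and X. Zhang, Strong convergence of propagation of chaos for McKean--Vlasov SDEs with singular interactions. \emph{SIAM J. Math. Anal.} \textbf{56} (2024).

\bibitem{HR} H. Holden and N. H. Risebro, \emph{Front Tracking for Hyperbolic Conservation Laws}, 2nd ed. Springer, 2015.

\bibitem{JR} B. Jourdain and R. Roux, Convergence of a stochastic particle approximation for fractional scalar conservation laws. \emph{Stochastic Process. Appl.} \textbf{121} (2011), 957--988.

\bibitem{Kr} S. N. Kruzhkov, First order quasilinear equations in several independent variables. \emph{Math. USSR Sb.} \textbf{10} (1970), 217--243.

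\bibitem{Ku} N. N. Kuznetsov, Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation. \emph{USSR Comput. Math. Math. Phys.} \textbf{16} (1976), 105--119.

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{Li} T. M. Liggett, Coupling the simple exclusion process. \emph{Ann. Probab.} \textbf{4} (1976), 339--356.

\bibitem{Oe} K. Oelschl\"ager, A law of large numbers for moderately interacting diffusion processes. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{69} (1985), 279--322.

\bibitem{OS} C. Olivera and M. Simon, Non-local conservation law from stochastic particle systems. arXiv:1701.04677.

\bibitem{Re1} F. Rezakhanlou, Hydrodynamic limit for attractive particle systems on $\mZ^d$. \emph{Comm. Math. Phys.} \textbf{140} (1991), 417--448.

\bibitem{Re2} F. Rezakhanlou, Evolution of tagged particles in non-reversible particle systems. \emph{Comm. Math. Phys.} \textbf{165} (1994), 1--32.

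\bibitem{Se} T. Sepp\"al\"ainen, Existence of hydrodynamics for the totally asymmetric simple $K$-exclusion process. \emph{Ann. Probab.} \textbf{27} (1999), 361--415.

\bibitem{Sz} A.-S. Sznitman, Topics in propagation of chaos. In: Lecture Notes in Math. \textbf{1464}, Springer, 1991, 165--251.

\bibitem{Zh} X. Zhang, A discretized version of Krylov's estimate and its applications. \emph{Electron. J. Probab.} \textbf{24} (2019).

\end{thebibliography}

\end{document}
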